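\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\wgt}{{\tt wgt}}
\renewcommand{\H}{{\cal H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Enforcing minimum spanning trees via subsidies: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When selfish users share the cost of network links equally, the cheapest network that connects them to a common root need not be stable. Augustine, Caragiannis, Fanelli, and Kalaitzis proved that it can always be made stable by subsidizing at most a $1/e$ fraction of its weight, and that this constant is best possible.

We give a short proof of their theorem. We start with a fully subsidized tree and, in each of $n$ identical rounds, pass at least a $1/n$ fraction of the remaining subsidies on to the $n$ users. The argument handles arbitrary weights and arbitrary trees directly. With different step sizes, it gives the exact worst-case fraction for every $n$. We also give a short proof, with a single gadget, of their theorem that the minimum cost of all-or-nothing subsidies is hard to approximate within any factor.
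\end{abstract}

\section{Introduction}
A designer who has to connect a set of users to a common root would like to build a minimum spanning tree. The users may disagree. If the cost of each link is divided equally among those who use it, a user far from the root pays shares of many links, and she may prefer to buy a shortcut on her own. The designer can remove this temptation by paying for part of the tree. How large a part is needed?

Augustine, Caragiannis, Fanelli, and Kalaitzis \cite{ACFK} showed that the worst-case answer is a $1/e$ fraction. In this paper, we obtain this constant from the familiar inequality $(1-1/n)^n\leq 1/e$.

\medskip\noindent{\bf Problem statement.}
We consider the {\sc Stable Network Enforcement} problem (SNE) of \cite{ACFK} in {\em broadcast games}, where every non-root node of an undirected graph hosts one user. Given a minimum spanning tree, we seek subsidies of small total cost under which no user benefits from leaving her path in the tree. In the {\em all-or-nothing} version, partial subsidies on a link are forbidden.

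\medskip\noindent{\bf Related work.}
Network design games with equal sharing are due to Anshelevich et al.\ \cite{ADK}. Without subsidies, the best equilibrium of a broadcast game is within a constant factor of the optimum \cite{BFM}; see \cite{M26} for recent bounds in more general undirected games. Other models of subsidies in cost sharing games are studied in \cite{BPS,BLNO}.

The only earlier proofs we know of the two theorems considered here are those in \cite{ACFK}. Their proof of the $1/e$ bound decomposes the graph into copies with two edge weights each. In each copy, it bounds cost shares by a logarithmic virtual cost and packs the subsidies on the least crowded edges. It then evaluates the total by merging branches repeatedly until the tree becomes a path. Their hardness proof starts from a bounded-occurrence version of 3SAT. It uses a labeling of the variables, literal and clause gadgets, two kinds of consistency gadgets, and padding that places the numbers of users of the edges on nine separate scales.

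Some of our ingredients are classical. The largest weight on a tree path is the basic quantity in Bird's irreducible form of a spanning tree game \cite{B76}, and charging for the successive increments of a maximum is familiar from airport games \cite{LO73}. Taking small steps, each of which closes a proportional part of the remaining gap, is the pattern of the greedy and continuous greedy analyses in submodular maximization \cite{NWF,CCPV}. We need no theorem from these works. From \cite{ACFK} we take the lower bound instance and, for the hardness proof, two ideas: using heavy edges that are too expensive to subsidize, and balancing a heavy two-edge path against an edge outside the tree.

\medskip\noindent{\bf Overview of results and roadmap.}
After fixing notation in Section \ref{sec:prelim}, we prove the $1/e$ bound in Section \ref{sec:bounds} (Theorem \ref{thm:upper}). This proof is our main contribution. It uses no decomposition, virtual cost, or transformation of the tree; it rests on two observations about the running maximum along the paths from the root. As a by-product, we determine the exact bound for each number of players (Theorem \ref{thm:exact}). In Section \ref{sec:aon}, which can be read independently, we prove the inapproximability of all-or-nothing SNE by a reduction from ordinary 3SAT that needs neither labeling by scales nor padding (Theorem \ref{thm:hard}). Section \ref{sec:open} lists open problems.

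\section{Definitions and notation}\label{sec:prelim}
A {\em broadcast game} is given by a connected undirected graph $G=(V,E)$ with edge weights $w_a\geq 0$ and a root $r$. Each of the $n\geq 1$ other nodes is a player, who chooses a simple path from her node to $r$. A {\em subsidy assignment} $b$ gives each edge $a$ an amount $b_a\in[0,w_a]$; it is {\em all-or-nothing} if $b_a\in\{0,w_a\}$ for all $a$. The players who use edge $a$ split $w_a-b_a$ equally, and each player pays the sum of her shares. For a vector $x$ indexed by edges and an edge set $A$, we write $x(A)=\sum_{a\in A}x_a$ and $\wgt(A)=w(A)$. The {\em cost} of $b$ is $b(E)$.

We identify paths and trees with their edge sets. For a spanning tree $T$ rooted at $r$, let $p(v)$ be the parent of $v$, let $a_v=(v,p(v))$, and let $T_v$ be the path from $v$ to $r$ in $T$. Let $n_a$ be the number of players $v$ with $a\in T_v$, so that $1\leq n_a\leq n$ for $a\in T$. When all players follow $T$, player $v$ pays
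\[
\sum_{a\in T_v}\frac{w_a-b_a}{n_a}.
\]
We say that $b$ {\em enforces} $T$ (as an equilibrium) if no player can pay strictly less by changing her own path. Finally, $\H_m=1+1/2+\dots+1/m$.

\section{Bounds on the amount of subsidies}\label{sec:bounds}
We begin with the upper bound of \cite[Theorem 6]{ACFK}, in a slightly stronger form. The idea is to charge each player the largest subsidy on her path. These charges cover all the subsidies, but they may overpay an individual edge by a factor of up to $n$. So we collect only a $1/n$ fraction of them, and repeat.

\begin{theorem}\label{thm:upper}
In a broadcast game with $n$ players, every minimum spanning tree $T$ is enforced by a subsidy assignment of cost at most $(1-1/n)^n\,\wgt(T)\leq \wgt(T)/e$.
\end{theorem}

\begin{proof}
Given a non-negative vector $x$ on the edges of $T$, let $M(v)=\max_{a\in T_v}x_a$, with $M(r)=0$. Define the {\em increments} $d$ of $x$ by
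\[
d_{a_v}=M(v)-M(p(v)).
\]
They are non-negative, and they telescope to $d(T_v)=M(v)$.

\begin{lemma}\label{lem:inc}
The increments have the following properties.
\begin{enumerate}
\item[(a)] If $A$ is a non-empty subset of a path $T_u$, then $d(A)\leq\max_{a\in A}x_a$. In particular, $d_a\leq x_a$.
\item[(b)] $\sum_{a\in T}n_ad_a\geq x(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $d(A)>0$. Among the edges of $A$ with positive increment, let $a_v$ be the farthest from $r$. The maximum increases at $a_v$, so $x_{a_v}=M(v)=d(T_v)\geq d(A)$.

(b) We have $\sum_{a\in T}n_ad_a=\sum_{v\neq r}d(T_v)=\sum_{v\neq r}M(v)\geq\sum_{v\neq r}x_{a_v}=x(T)$.
\end{proof}

Start with $x^0_a=w_a$ for $a\in T$. For $t=0,\dots,n-1$, let $d^t$ be the increments of $x^t$ and set
\[
x^{t+1}_a=x^t_a-\frac{n_a}{n}\,d^t_a .
\]
Property (a) and $n_a\leq n$ give $0\leq x^{t+1}_a\leq x^t_a\leq w_a$. Property (b) gives $x^{t+1}(T)\leq(1-1/n)\,x^t(T)$. Hence $b=x^n$, extended by zero outside $T$, is a subsidy assignment of cost at most $(1-1/n)^n\,\wgt(T)$.

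To see that $b$ enforces $T$, suppose that player $u$ moves to a path $Q\neq T_u$. Let $A=T_u\setminus Q$, which is non-empty, and let $g$ be a heaviest edge of $A$. Her shares on $T_u\cap Q$ do not change. By (a), the amount she saves on $A$ is
\begin{equation}\label{eq:saving}
\sum_{a\in A}\frac{w_a-b_a}{n_a}=\frac1n\sum_{t=0}^{n-1}d^t(A)\leq\frac1n\sum_{t=0}^{n-1}\max_{a\in A}x^t_a\leq w_g .
\end{equation}
Deleting $g$ from $T$ separates $u$ from $r$, so some edge $f$ of $Q$ joins the two resulting components. Since $g\notin Q$, we have $f\notin T$. Also $w_f\geq w_g$, since otherwise replacing $g$ by $f$ would give a lighter spanning tree. Edge $f$ has no subsidy and no other user, so $u$ pays $w_f$ for it, which is at least what she saves.
\end{proof}

The construction takes $O(n^2)$ arithmetic operations and never looks at the edges outside $T$.

We now turn to tightness. The cycle shows that the constant $1/e$ cannot be improved \cite[Theorem 11]{ACFK}. By changing the step sizes above, we can show that the cycle is in fact a worst instance for every $n$.

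\begin{theorem}\label{thm:exact}
Let $n\geq2$, let $k$ be the least positive integer with $\H_n-\H_k\leq1$, and let $\alpha_n=\frac kn(\H_n-\H_k)$. In a broadcast game with $n$ players, subsidies of cost at most $\alpha_n\wgt(T)$ suffice to enforce any minimum spanning tree $T$, and there is an instance in which this amount is necessary. Moreover, $\alpha_n\to1/e$.
\end{theorem}

\begin{proof}
Let $s_m=1/m$ for $k<m\leq n$ and $s_k=1-(\H_n-\H_k)$. These numbers sum to $1$, and $0\leq s_k\leq1/k$ by the choice of $k$. Start with $x=w$ on $T$ and run rounds $m=n,n-1,\dots,k$. Round $m$ computes the increments $d$ of the current $x$ and subtracts $s_mn_ad_a$ from each $x_a$.

We claim that $x$ stays non-negative and that, at the start of round $m$, we have $x_a=0$ whenever $n_a>m$. This holds at the start of round $n$. In round $m$, the edges with $n_a>m$ have $d_a=x_a=0$. The others have $s_mn_a\leq1$ and $d_a\leq x_a$, so they remain non-negative. If $m>k$ and $n_a=m$, then all edges between $a$ and the root have more than $m$ users. Thus $d_a=x_a$, and the round sets $x_a$ to zero. The claim follows by induction.

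By Lemma \ref{lem:inc}(b), the final vector $b$ has cost at most $\wgt(T)\prod_{m=k}^n(1-s_m)=\alpha_n\wgt(T)$. Inequality (\ref{eq:saving}) holds with the uniform average over the rounds replaced by the average with weights $s_m$. So $b$ enforces $T$ as before.

For the lower bound, take a cycle of $n+1$ unit-weight edges, and let $T$ omit an edge $(u,r)$. Consider any assignment that enforces $T$, and let $b_m$ be its subsidy on the edge with $m$ users. Player $u$ can reach $r$ directly at cost at most $1$, so $\sum_{m=1}^n(1-b_m)/m\leq1$. Therefore,
\begin{align*}
\sum_{m=1}^nb_m&\geq\sum_{m\leq k}\Bigl(1-\frac km(1-b_m)\Bigr)+\sum_{m>k}\frac km\,b_m\\
&=k+k(\H_n-\H_k)-k\sum_{m=1}^n\frac{1-b_m}{m}\ \geq\ k(\H_n-\H_k)=\alpha_n\wgt(T).
\end{align*}
Together with Theorem \ref{thm:upper}, this gives $\alpha_n\leq1/e$. Finally, as in \cite{ACFK}, the estimate $1\geq\H_n-\H_k\geq\ln\frac{n+1}{k+1}$ yields $n\alpha_n=k(1-s_k)\geq k-1\geq\frac{n+1}{e}-2$.
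\end{proof}

\section{All-or-nothing subsidies}\label{sec:aon}
In this section, we reprove \cite[Theorem 12]{ACFK}. A single gadget lets us impose an inequality between the costs of two paths. We fix the graph first and choose the weights afterwards, so that the shares we need to compare are small integers however many players use each edge.

\begin{theorem}\label{thm:hard}
Let $\rho\geq1$ be any constant or, more generally, any polynomial-time computable function of the number of players. Given a broadcast game and a minimum spanning tree $T$, it is NP-hard to approximate within a factor of $\rho$ the minimum cost of an all-or-nothing subsidy assignment that enforces $T$.
\end{theorem}

\begin{proof}
We reduce from 3SAT, the NP-complete problem of deciding whether a CNF formula $\phi$ with three literals per clause is satisfiable \cite{GJ79}.

The {\em core} of the graph is a tree made of paths that start at $r$ and are otherwise disjoint. Each variable $x$ has a path of two edges, which represent the literals $x$ and $\bar x$. Each clause has a path of three edges, which represent its three literals. Let $h(v)$ be the depth of a core node $v$.

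A {\em test} is a triple $(u,v,\theta)$, where $u$ and $v$ are core nodes whose paths to $r$ are edge-disjoint, and $\theta\geq-1$. We use the following tests:
\begin{itemize}
\item a {\em variable test} $(u,r,3)$ for the last node $u$ of each variable path;
\item a {\em clause test} $(r,v,-1/2)$ for the last node $v$ of each clause path;
\item a {\em literal test} $(u,v,h(u)-h(v))$ for each clause edge $a_u$, where $a_v$ is the variable edge that represents the same literal.
\end{itemize}
For each test $(u,v,\theta)$, add two new nodes $y,z$ and the path $\langle u,y,z,v\rangle$. This completes the graph $G$. The spanning tree $T$ consists of all edges except the edges $(z,v)$.

The numbers $n$ and $n_a$ are now fixed. Give each core edge $a=a_v$ the weight
\[
w_a=\begin{cases}h(v)\,n_a&\text{on a clause path,}\\ h(v)\,(n_a+1)&\text{on a variable path.}\end{cases}
\]
Let $W$ be the total weight of the core and let $K=\lceil\rho\rceil W$. In each test, $(u,y)$ and $(y,z)$ get weight $2K$, and $(z,v)$ gets weight $3K+\theta$. The edges in $T$ weigh at most $2K$ and the others weigh at least $2K$, so $T$ is a minimum spanning tree. The construction takes polynomial time.

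Call an all-or-nothing assignment $b$ {\em light} if it subsidizes only core edges. For a core node $v$, let
\[
P(v)=\sum_{a\in T_v}\frac{w_a-b_a}{n_a}\qquad\text{and}\qquad D(v)=\sum_{a\in T_v}\frac{w_a-b_a}{n_a+1}
\]
be the costs of $T_v$ to a present user and to a newcomer, respectively. Both are at most $K$. We say that test $(u,v,\theta)$ {\em passes} if $P(u)\leq D(v)+\theta$.

\begin{lemma}\label{lem:tests}
A light assignment enforces $T$ if and only if all tests pass.
\end{lemma}

\begin{proof}
Every deviation uses an edge outside $T$, and each such edge costs the deviating player at least $2K$. A core player pays at most $K$ in $T$, and player $y$ of a test $(u,v,\theta)$ pays $K+P(u)\leq2K$. So these players cannot gain.

Player $z$ of the test pays $3K+P(u)\leq4K$. The first edge of any path costs her at least $2K$, so she cannot gain by using the non-tree edge of another test. Her only remaining deviation is $(z,v)$ followed by $T_v$, at cost $3K+\theta+D(v)$. This is unprofitable exactly when the test passes.
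\end{proof}

\begin{lemma}\label{lem:sat}
Some light assignment passes all tests if and only if $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Call a core edge {\em active} if it is not subsidized. The edges of a variable path have $n_a\geq3$ because of the variable test. So an active edge $a_v$ of this path contributes to $P$ an amount in $(h(v),\frac43h(v)]$, and the variable test passes exactly when at most one of the two edges is active. An active clause edge contributes at least $1/2$ to $D$, so a clause test passes exactly when its path has an active edge. A literal test reads
\begin{equation}\label{eq:literal}
P(u)-h(u)\leq D(v)-h(v).
\end{equation}
Here, by the choice of weights, the $i$-th edge from the root contributes to $P(u)$, or to $D(v)$, exactly $i$ if it is active and $0$ otherwise.

Suppose that all tests pass. By the variable tests, some truth assignment makes the literals of all active variable edges true. Each clause has an active edge $a_u$. Then $P(u)\geq h(u)$, and (\ref{eq:literal}) gives $D(v)\geq h(v)$ for the variable edge $a_v$ of the same literal. If $a_v$ were inactive, we would have $D(v)\leq h(v)-1$, since $h(v)\in\{1,2\}$. So $a_v$ is active and the clause is satisfied.

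Conversely, given a satisfying truth assignment, leave exactly one edge active on each core path, choosing one that represents a true literal. The variable and clause tests pass. The right side of (\ref{eq:literal}) is $0$ if the literal is true and $-1$ if it is false. The left side is $0$ if $a_u$ is active, in which case the literal is true, and is at most $-1$ otherwise. So the literal tests pass as well.
\end{proof}

By the two lemmas, if $\phi$ is satisfiable, then $T$ can be enforced at cost at most $W$. Otherwise, an edge outside the core must be subsidized, at cost at least $2K>\rho W$. A $\rho$-approximation would distinguish the two cases.
\end{proof}

\section{Open problems}\label{sec:open}
The subsidies of Theorem \ref{thm:exact} are optimal in the worst case, but not on every instance. Can a similar process that takes the edges outside $T$ into account give the exact combinatorial algorithm for SNE asked for in \cite{ACFK}? Our rounds also rely on partial subsidies. They do not settle the conjecture of \cite{ACFK} that all-or-nothing subsidies of cost $\frac{e}{2e-1}\wgt(T)$ always suffice to enforce a minimum spanning tree $T$.

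\end{document}
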